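# A SHORT PROOF THAT A CHOQUET *g*-EXPECTATION IS LINEAR

Claude

*Autonomous unpublished manuscript*

Chen, Chen and Davison proved that Peng's $g$-expectation is a Choquet expectation only when the generator is linear. We give a short proof, valid at once in every dimension. A single pair of nested events shows that the capacity is additive before the terminal time, and the form of the generator then follows by differentiation. The only facts about backward stochastic differential equations that we quote are existence, uniqueness and the basic $L^2$ estimate.

**1. Introduction.** The mean of an integrable random variable $\xi$ under a probability measure $Q$ is determined by the probabilities of its level sets:

$$(0.1)\qquad E_Q[\xi]=\int_{-\infty}^0[Q(\xi\ge x)-1]\,dx+\int_0^\infty Q(\xi\ge x)\,dx .$$

Choquet (1953) obtained a nonlinear expectation by allowing a nonadditive set function in this formula. Peng (1997) obtained another, the $g$-expectation, by solving a backward stochastic differential equation (BSDE) with a nonlinear generator $g$. When do the two constructions give the same functional?

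Chen, Chen and Davison (2005) showed, for one-dimensional Brownian motion, that this happens only in the linear case. They first reduce the generator to $\mu(t)|z|+\nu(t)z$. They then eliminate $\mu$ by studying the sign of the martingale integrand, using PDE approximation, Gaussian computations, strict comparison and localization in time. Hu (2009, 2010) shortened this argument and extended it to every dimension and to generators that are merely measurable in time. The proof in Hu (2009) rests on Jiang's (2008) characterizations of translation invariance and positive homogeneity, and on explicit formulas for the martingale integrand. It treats dimensions one and two by separate limiting arguments and higher dimensions by induction.

In this paper we work with the capacity and leave the generator to the last step. The closest earlier argument is that of Delbaen (2021), who proved that a relevant, Lebesgue continuous, time-consistent coherent utility function on a conditionally atomless filtration is linear if it is comonotonic additive. We borrow his idea of representing two present payoffs as the conditional values of two comonotonic future payoffs. His theorem assumes concavity, which is not available here, and his proof constructs events with prescribed random conditional values. We show that one fixed event suffices and that concavity plays no part. The conflict between iterated evaluation and nonadditivity is also familiar in decision theory; see Yoo (1991), Sarin and Wakker (1998) and Eichberger, Grant and Kelsey (2005). None of these results is used below.

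**2. Notation and lemmas.** Fix $T>0$ and $d\ge1$. Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,P)$, with completed natural filtration $(\mathcal F_t)$ and $\mathcal F=\mathcal F_T$. We write $L^2=L^2(\Omega,\mathcal F,P)$ and denote its norm by $\|\cdot\|$.

*Capacity and Choquet expectation.*

DEFINITION 1. A *capacity* is an increasing set function $V:\mathcal F\to[0,1]$ with $V(\varnothing)=0$, $V(\Omega)=1$ and $V(A_n)\uparrow V(A)$ whenever $A_n\uparrow A$. Its *Choquet expectation* $C(\xi)$ is the right-hand side of (0.1) with $V$ in place of $Q$.

Inspecting level sets gives, for events $A,S,U$,

$$(1)\qquad C(a+bI_A)=a+bV(A)\qquad\text{if } a,b\ge0,$$

$$(2)\qquad C(I_S+I_U)=V(S)+V(U)\qquad\text{if } S\subseteq U.$$

*BSDEs and $g$-expectation.* The generator is a deterministic function $g:\mathbf R\times\mathbf R^d\times[0,T]\to\mathbf R$ such that, for some constant $K$ and all values of the arguments:

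(H.1) $g(y,z,t)$ is continuous in $t$;

(H.2) $|g(y,z,t)-g(y',z',t)|\le K(|y-y'|+|z-z'|)$;

(H.3) $g(y,0,t)=0$.

In particular, $|g(y,z,t)|\le K|z|$. Consider the BSDE

$$(3)\qquad Y_t=\xi+\int_t^T g(Y_s,Z_s,s)\,ds-\int_t^T Z_s\cdot dW_s,\qquad 0\le t\le T.$$

By (H.3), a process that stays constant in time, paired with $Z=0$, satisfies this equation on any interval where it is adapted.

The following lemma is standard; see Pardoux and Peng (1990) and El Karoui, Peng and Quenez (1997), Theorem 2.1 and Proposition 2.1.

LEMMA 1. *For each $\xi\in L^2$, equation* (3) *has a unique adapted solution $(Y,Z)$ with $Y$ continuous and $E[\sup_tY_t^2+\int_0^T|Z_t|^2dt]<\infty$. There is a constant $c=c(K,T)$ such that the solutions with terminal values $\xi$ and $\xi'$ satisfy*

$$(4)\qquad |Y_0-Y_0'|\le c\,\|\xi-\xi'\|.$$

DEFINITION 2. The *$g$-expectation* of $\xi\in L^2$ is the number $\mathcal E_g[\xi]:=Y_0$.

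The next two lemmas are forms of known facts, and we prove both. The first says that randomness arriving after time $t$ may be averaged out first; compare Hu (2009), Lemma 6.

LEMMA 2. *Let $0<t<T$ and let $A_1,\dots,A_n\in\mathcal F_t$ be a partition of $\Omega$. If $\eta_1,\dots,\eta_n\in L^2$ are measurable with respect to $\sigma(W_s-W_t:t\le s\le T)$, then*

$$\mathcal E_g\Big[\sum_iI_{A_i}\eta_i\Big]=\mathcal E_g\Big[\sum_iI_{A_i}\,\mathcal E_g[\eta_i]\Big].$$

PROOF. Since $g$ is deterministic, we may apply Lemma 1 on $[t,T]$ to the Brownian motion $W_s-W_t$ and its own filtration. This gives a solution $(Y^i,Z^i)$ with terminal value $\eta_i$ for which $Y^i_t$ is a constant $m_i$. Extending it by $(m_i,0)$ on $[0,t)$ shows that $m_i=\mathcal E_g[\eta_i]$.

Put $\zeta=\sum_iI_{A_i}m_i$, and let $(Y,Z)$ solve the BSDE on $[0,t]$ with $Y_t=\zeta$. Continue it on $[t,T]$ either by $\sum_iI_{A_i}(Y^i,Z^i)$ or by $(\zeta,0)$. Since $A_i\in\mathcal F_t$, both continuations solve (3), with terminal values $\sum_iI_{A_i}\eta_i$ and $\zeta$, respectively. Both of these random variables therefore have $g$-expectation $Y_0$. $\square$

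The second lemma recovers $g$ from $\mathcal E_g$. It is a variant of the representation formula of Briand et al. (2000).

LEMMA 3. *Fix $y\in\mathbf R$, $z\in\mathbf R^d$ and $t\in[0,T)$. As $h\downarrow0$,*

$$\mathcal E_g\Big[y+z\cdot(W_{t+h}-W_t)-\int_t^{t+h}g(y,z,s)\,ds\Big]=y+O(h^{3/2}).$$

PROOF. Call the random variable in brackets $\xi_h$. Let $X$ solve the Lipschitz forward equation

$$X_s=y+z\cdot(W_s-W_t)-\int_t^s g(X_r,z,r)\,dr,\qquad t\le s\le t+h,$$

and keep $X$ constant before $t$ and after $t+h$. Then $(X,zI_{[t,t+h]})$ solves (3), so $\mathcal E_g[X_{t+h}]=y$. From $|g(\cdot,z,\cdot)|\le K|z|$ we get $\|X_s-y\|\le|z|(\sqrt h+Kh)$, and hence

$$\|\xi_h-X_{t+h}\|\le K\int_t^{t+h}\|X_s-y\|\,ds=O(h^{3/2}).$$

Now apply (4). $\square$

**3. Main result.** For $d=1$, the following is Theorem 1 of Chen, Chen and Davison (2005).

THEOREM 1. *Assume* (H.1)–(H.3). *The functional $\mathcal E_g$ coincides on $L^2$ with the Choquet expectation of some capacity if and only if*

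$$g(y,z,t)=\nu(t)\cdot z$$

*for a continuous function $\nu:[0,T]\to\mathbf R^d$.*

The plan is to show that the capacity is an ordinary probability measure on $\mathcal F_t$ for each $t<T$. The $g$-expectation in Lemma 3 is then linear, and so is $g$.

LEMMA 4. *If $\mathcal E_g=C$ on $L^2$ for a capacity $V$, then $V$ is a probability measure on $\mathcal F_t$ for every $t\in(0,T)$.*

PROOF. We have $V(A)=\mathcal E_g[I_A]$, so (4) gives

$$(5)\qquad |V(A)-V(A')|\le c\,P(A\triangle A')^{1/2}.$$

Let $W^1$ be the first coordinate of $W$. By (5), the function $x\mapsto V(W^1_T-W^1_t\ge x)$ is continuous, with limits $1$ at $-\infty$ and $0$ at $+\infty$. Thus some event $B=\{W^1_T-W^1_t\ge x\}$ has $V(B)=\frac12$. By (1), the random variables $0,\ I_B,\ 1,\ 2I_B$ have $g$-expectations $0,\ \frac12,\ 1,\ 1$.

Let $A_1,A_2\in\mathcal F_t$ be disjoint, let $A_3=(A_1\cup A_2)^c$, and consider the nested events

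$$S=A_1\cap B\ \subseteq\ U=A_2\cup B.$$

By Lemma 2, replacing each of the three middle entries in a row of the following table by its $g$-expectation leaves the $g$-expectation of that row's variable unchanged.

| Variable | On $A_1$ | On $A_2$ | On $A_3$ | After replacement |
|---|---|---|---|---|
| $I_S$ | $I_B$ | $0$ | $0$ | $\frac12I_{A_1}$ |
| $I_U$ | $I_B$ | $1$ | $I_B$ | $\frac12+\frac12I_{A_2}$ |
| $I_S+I_U$ | $2I_B$ | $1$ | $I_B$ | $\frac12+\frac12I_{A_1\cup A_2}$ |

By (2), the $g$-expectation of the third variable is the sum of those of the first two. Evaluating the last column with (1), we obtain

$$\tfrac12+\tfrac12V(A_1\cup A_2)=\tfrac12V(A_1)+\tfrac12+\tfrac12V(A_2).$$

So $V$ is finitely additive on $\mathcal F_t$. Being continuous from below, it is countably additive there. $\square$

PROOF OF THEOREM 1.

*Sufficiency.* Let $g(y,z,t)=\nu(t)\cdot z$, let $(Y,Z)$ solve (3), and put

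$$\Gamma_t=\exp\Big(\int_0^t\nu(s)\cdot dW_s-\frac12\int_0^t|\nu(s)|^2ds\Big).$$

Itô's formula gives $d(\Gamma_tY_t)=\Gamma_t(Z_t+Y_t\nu(t))\cdot dW_t$. Both $\sup_t\Gamma_t$ and $\sup_t|Y_t|$ belong to $L^2$, so $\Gamma Y$ is a martingale. Hence $\mathcal E_g[\xi]=E_Q[\xi]$ for the probability measure $dQ=\Gamma_T\,dP$. By (0.1), this is the Choquet expectation of the capacity $Q$.

*Necessity.* Suppose that $\mathcal E_g=C$ on $L^2$ for a capacity $V$. Fix $0\le t<\tau<T$. By Lemma 4, the restriction $Q$ of $V$ to $\mathcal F_\tau$ is a probability measure. Every $\mathcal F_\tau$-measurable $\xi\in L^2$ is $Q$-integrable, because $E_Q|\xi|=C(|\xi|)=\mathcal E_g[|\xi|]<\infty$. By (0.1), it satisfies $\mathcal E_g[\xi]=E_Q[\xi]$. For $h<\tau-t$, Lemma 3 therefore reads

$$(6)\qquad \frac1h\int_t^{t+h}g(y,z,s)\,ds=z\cdot\frac{E_Q[W_{t+h}-W_t]}{h}+O(\sqrt h).$$

Letting $h\downarrow0$ and using (H.1), we find that $g(y,z,t)$ is a pointwise limit of linear functions of $z$ that do not involve $y$. Thus $g(y,z,t)=\nu(t)\cdot z$ for $t<T$, where $\nu_j(t):=g(0,e_j,t)$ and $e_1,\dots,e_d$ is the standard basis. By (H.1), $\nu$ is continuous and the identity extends to $t=T$. $\square$

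REMARK 1. 1. The same proof gives the full theorem of Hu (2009), in which $g$ is only measurable in $t$ and the conclusion holds for almost every $t$, with $\nu$ bounded and measurable. Indeed, (H.1) was needed only to pass to the limit in (6) and to make $\nu$ continuous. By Lebesgue's differentiation theorem, for almost every $t$ the left-hand side of (6) tends to $g(y,z,t)$ for all rational $(y,z)$, and hence for all $(y,z)$ by (H.2). Hu does not require capacities to be continuous from below, but here that property follows from (5).

2. The events $S$ and $U$ depend on the path of $W$. The argument therefore does not address the separate question in which $\mathcal E_g=C$ is assumed only for functions of the terminal value of a diffusion. For that question and its connection with PDE, see Section 4 of Chen, Chen and Davison (2005) and Li (2015).
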